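\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\paren}[1]{\left( #1 \right)}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\inter}{int}

\title{Product structure for intersection graphs of balls and spheres}
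\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that for $d\geq3$, every touching graph of $n$ balls in $\R^d$ is a subgraph of $H\boxtimes K_w$, where $H$ has treewidth at most $2$ and $w=O_d(n^{1-1/d})$. This answers a question of Dvo\v{r}\'ak and Wood. Neither the treewidth of $H$ nor the order of $w$ can be reduced. The theorem extends to $K_{t,t}$-free intersection graphs of balls or of spheres, with $w=O_d(t^{1/d}n^{1-1/d})$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{$w$-blowup} of a graph $H$ is the strong product $H\boxtimes K_w$, in which each vertex of $H$ becomes a clique of size $w$ and each edge becomes a complete bipartite graph. Suppose that $G$ is contained, as a subgraph, in the $w$-blowup of a graph of treewidth $k$. Then $G$ has treewidth less than $(k+1)w$, so it has a \emph{balanced separator} of size at most $(k+1)w$, that is, a set whose removal leaves no component with more than two thirds of the vertices. Containment in a blowup of a graph of bounded treewidth is therefore a strong form of a separator theorem.

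Several classical separator theorems hold in this strong form. Lipton and Tarjan \cite{LT79} found balanced separators of size $O(\sqrt n)$ in $n$-vertex planar graphs, and Alon, Seymour, and Thomas \cite{AST90} did so for every proper minor-closed class. Illingworth, Scott, and Wood \cite{ISW24} showed that all of these graphs are contained in $O(\sqrt n)$-blowups of graphs of bounded treewidth. Distel et al.\ \cite{DDE24} lowered the treewidth to $4$, and to $2$ for planar graphs. Planar graphs are also contained in $O(\sqrt n\log^2n)$-blowups of fans \cite{DDJ24}.

Dvo\v{r}\'ak and Wood \cite{DW25} studied this phenomenon for an arbitrary hereditary class with balanced separators of size $O(n^{1-\epsilon})$. They proved that the graphs in such a class are contained in $O(n^{1-\epsilon+\delta})$-blowups of graphs of bounded treedepth for each fixed $\delta>0$, and in $O(n^{1-\epsilon})$-blowups of graphs of treedepth $O(\log\log n)$. They asked whether one can have bounded treewidth and blowup size $O(n^{1-\epsilon})$ at the same time. One of the natural cases that they left open is that of sphere packings in $\R^3$.

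The \emph{touching graph} of a collection of balls with disjoint interiors has a vertex for each ball and an edge for each tangency. In the plane these are exactly the planar graphs. In $\R^3$ they have arbitrarily large clique minors and arbitrarily large degrees, so neither the results above on minor-closed classes nor the known results on graphs of bounded degree \cite{DO95} apply. Miller, Teng, Thurston, and Vavasis \cite{MTTV97} proved that touching graphs of balls in $\R^d$ have balanced separators of size $O_d(n^{1-1/d})$. (Subscripts in asymptotic notation list the parameters on which the implicit constant may depend.) We answer the question of Dvo\v{r}\'ak and Wood for these graphs in every dimension $d\geq3$. An \emph{apex-forest} is a graph that can be made into a forest by deleting at most one vertex. Such a graph has treewidth at most $2$.

\begin{theorem}
\label{thm:packing}
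For $d\geq3$, a touching graph of $n$ balls in $\R^d$ is contained in an $O_d(n^{1-1/d})$-blowup of an apex-forest.
\end{theorem}

To our knowledge, the best earlier results for this class were the two general bounds of \cite{DW25}. Grid graphs show that the blowup size in Theorem~\ref{thm:packing} is optimal. The treewidth is optimal as well, since with a forest in place of an apex-forest the blowup size must sometimes be $\Omega_d(n^{1-1/(d+1)})$ (see Proposition~\ref{prop:forest}).

Our method also applies when the balls overlap, and when they are replaced by spheres, which may be deeply nested without intersecting. Davies, Georgakopoulos, Hatzel, and McCarty \cite{DGHM25} showed that $K_{t,t}$-free intersection graphs of spheres have strongly sublinear separators. Fox and Tidor \cite{FT26} obtained the optimal size $O_d(t^{1/d}n^{1-1/d})$; see Spalding-Jamieson and Stock \cite{SS26} for subsequent work on the dependence on $d$. We prove that this separator theorem also holds in the strong form.

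\begin{theorem}
\label{thm:ktt}
For $d\geq3$, a $K_{t,t}$-free intersection graph of $n$ balls, or of $n$ spheres, in $\R^d$ is contained in an $O_d(t^{1/d}n^{1-1/d})$-blowup of an apex-forest.
\end{theorem}

We treat balls in Section~\ref{sec:balls} and spheres in Section~\ref{sec:spheres}. Section~\ref{sec:further} contains the lower bounds, a bound in terms of the number of edges, and an extension to fat convex bodies and their boundaries.

\section{Product structure for intersection graphs of balls}
\label{sec:balls}

Balls are closed and have positive radius. We write $r(B)$ for the radius of $B$, and $B(r)$ for the ball of radius $r$ about the origin. The intersection graph of a collection $\cB$ is denoted by $G(\cB)$, and $\cB$ is \emph{$k$-ply} if no point belongs to more than $k$ of its members.

A \emph{tree-partition} of a graph is a partition of its vertices into possibly empty parts, indexed by the nodes of a tree, such that the ends of every edge lie in the same part or in adjacent parts. Its \emph{width} is the size of the largest part. If $|X|\leq w$ and $G\setminus X$ has a tree-partition of width at most $w$, then $G$ is contained in the $w$-blowup of an apex-forest, with $X$ placed at the apex. We prove the following trade-off between these two quantities.

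\begin{theorem}
\label{thm:balls}
Let $d\geq3$ and let $\cB$ be a $k$-ply collection of $n$ balls in $\R^d$. For every $M\geq1$ there is a set $X$ of $O_d(k(n/M)^{d-1})$ balls such that $G(\cB)\setminus X$ has a tree-partition of width $O_d(M)$.
\end{theorem}

For $M=k^{1/d}n^{1-1/d}$ both bounds are $O_d(M)$. Balls with disjoint interiors are $2$-ply, and balls with a $K_{t,t}$-free intersection graph are $(2t-1)$-ply. Thus Theorem~\ref{thm:balls} implies Theorem~\ref{thm:packing} and the case of balls in Theorem~\ref{thm:ktt}.

For graphs of bounded degree, tree-partitions can be built from the root down by repeatedly taking separators \cite{DO95}. Once a separator is placed in a part, its neighbors must be placed at most one level further down, their neighbors at most two levels down, and so on. With unbounded degrees these demands can overfill the parts. We record all future demands in one function that decays slowly along edges. We show that a separator can be surrounded by such a function, of small total mass, after a few vertices are deleted. The geometry enters only through the following property.

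\begin{definition}
\label{def:stretch}
Let $c,\tau\in(0,1]$ and $s\geq0$. A graph $G=(V,E)$ is \emph{$(c,\tau,s)$-stretchable} if for every probability measure $\mu$ on $V$ there are sets $A_1,A_2\subseteq V$ with $\mu(A_1),\mu(A_2)\geq c$ and a function $y\colon V\to\R_{\geq0}$ with $\sum_vy(v)\leq s$, such that every path $P$ from $A_1$ to $A_2$ has \emph{length}
\[\ell(P):=\sum_{v\in V(P)}(\tau+y(v))\geq c.\]
Here a single vertex counts as a path.
\end{definition}

The proof of the next lemma starts from the standard device of cutting a distance function at a random level (see, for example, \cite{FHL08}).

\begin{lemma}
\label{lem:soft}
Let $G=(V,E)$ be $(c,\tau,s)$-stretchable and let $\mu$ be a probability measure on $V$. Then there are a partition $V=X\cup Y\cup U_1\cup U_2$ and a function $\varphi\colon V\to(0,1]$ such that
\begin{enumerate}[(a)]
\item $|X|\leq48s/c^2$ and $\sum_v\varphi(v)\leq96\tau|V|/c^2$;
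\item no edge joins $U_1$ to $U_2$, and $\mu(U_1),\mu(U_2)\leq1-c$;
\item $\varphi=1$ on $Y$, and $\varphi(v)\geq(1-c/2)\varphi(u)$ whenever $u,v$ are adjacent in $G\setminus X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $A_1,A_2,y$ as in Definition~\ref{def:stretch} and write $\ell(v)=\tau+y(v)$. Let $f(v)$ be the minimum of $c$ and the lengths of all paths from $A_1$ to $v$. Then $f\leq\ell$ on $A_1$ and $f=c$ on $A_2$, and $|f(u)-f(v)|\leq\max\{\ell(u),\ell(v)\}$ for each edge $uv$.

Set $\lambda=4/c$, pick $\theta\in[0,c]$ uniformly at random, and define
\[h(v)=\max\{|f(v)-\theta|,\,2\lambda\tau\},\qquad\varphi(v)=\paren{\frac{2\lambda\tau}{h(v)}}^2,\qquad X=\{v:\lambda\ell(v)>h(v)\}.\]
Among the vertices outside $X$, let $U_1$ consist of those with $f(v)<\theta-2\lambda\tau$, let $U_2$ consist of those with $f(v)>\theta+2\lambda\tau$, and let $Y$ consist of the rest. Clearly $\varphi=1$ on $Y$.

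We first check that (b) and (c) hold for every $\theta$. Each edge $uv$ of $G\setminus X$ satisfies
\begin{equation}
\label{eq:slow}
|h(u)-h(v)|\leq|f(u)-f(v)|\leq\max\{h(u),h(v)\}/\lambda.
\end{equation}
Hence $h(u)\geq(1-1/\lambda)h(v)$, so $\varphi(v)/\varphi(u)\geq(1-1/\lambda)^2\geq1-c/2$. This proves (c). If $u\in U_1$ and $v\in U_2$, then $|f(u)-f(v)|=h(u)+h(v)$, so $u$ and $v$ are not adjacent by \eqref{eq:slow}. The set $U_1$ misses $A_2$ since $\theta\leq c$. The set $U_2$ misses $A_1$, since a common vertex would satisfy $0<h(v)=f(v)-\theta\leq\ell(v)\leq h(v)/\lambda$. This proves (b).

A vertex $v$ can lie in $X$ only if $\ell(v)>2\tau$, and in that case $\ell(v)<2y(v)$. Therefore
\[\Pr[v\in X]\leq\Pr\big[|f(v)-\theta|<2\lambda y(v)\big]\leq\frac{4\lambda y(v)}c=\frac{16y(v)}{c^2}.\]
We also have
\[\E[\varphi(v)]\leq\frac1c\int_{-\infty}^\infty\min\left\{1,\paren{\frac{2\lambda\tau}x}^2\right\}\mathrm dx=\frac{8\lambda\tau}c=\frac{32\tau}{c^2}.\]
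By Markov's inequality, each bound in (a) fails with probability at most $1/3$, so some $\theta$ satisfies both.
\end{proof}

We now apply this lemma recursively.

\begin{lemma}
\label{lem:recursion}
Let $c\in(0,1]$, $q=1-c/2$, and $M\geq1$. Let $G$ be an $n$-vertex graph such that $G[U]$ is $(c,M/|U|,s(U))$-stretchable for every vertex set $U$ with $|U|>M$. Then there are a vertex set $X$ and families $\cU_0,\cU_1,\ldots$ of vertex sets such that
\begin{enumerate}[(a)]
\item $G\setminus X$ has a tree-partition of width at most $288M/c^3$;
\item the members of $\cU_j$ are pairwise disjoint, and $M<|U|\leq q^jn$ for each $U\in\cU_j$;
\item $|X|\leq48c^{-2}\sum_j\sum_{U\in\cU_j}s(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $w=192M/c^3$. We grow a rooted tree. Each node at depth $j$ carries a nonempty vertex set $U$ and a function $\psi\colon U\to\R$ such that
\begin{enumerate}[(i)]
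\item $\sum_{v\in U}\psi(v)\leq w$;
\item $\psi(v)\geq q^{-j}w/n$ for all $v\in U$;
\item $\psi(v)\geq q\psi(u)$ whenever $u,v$ are adjacent in $G[U]$.
\end{enumerate}
The root carries $V(G)$ and the constant function $w/n$. Conditions (i) and (ii) force $|U|\leq q^jn$, so the tree will be finite.

Consider a node carrying $(U,\psi)$. If $|U|\leq M$, the node is a leaf and its part is $U$. Otherwise apply Lemma~\ref{lem:soft} to $G[U]$, with $\tau=M/|U|$ and $\mu$ proportional to $\psi$. This gives a partition $U=X_U\cup Y\cup U_1\cup U_2$ and a function $\varphi$ with $\sum_v\varphi(v)\leq96M/c^2=cw/2$. Add $X_U$ to $X$, and let the part at this node be
\[Z=\{v\in U\setminus X_U:\psi(v)+\varphi(v)\geq1\}.\]
Then $Y\subseteq Z$ and $|Z|\leq w+cw/2\leq288M/c^3$. For each $i\in\{1,2\}$ with $U_i\setminus Z\neq\emptyset$, create a child carrying the set $U_i\setminus Z$ and the restriction of $(\psi+\varphi)/q$. The sum of this function is at most
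\[\frac{(1-c)w+cw/2}q=w,\]
so the child satisfies (i). It satisfies (ii) since $\varphi\geq0$, and it satisfies (iii) by Lemma~\ref{lem:soft}(c) and condition (iii) for the parent.

The parts partition $V(G)\setminus X$. Let $uv$ be an edge of $G\setminus X$, and consider the deepest node whose set contains both ends. If this set has size at most $M$, both ends lie in its part. Otherwise use the notation above. No edge joins $U_1$ to $U_2$, so one end, say $u$, lies in $Z$. If $v\notin Z$, then $v$ belongs to the set of a child, whose function takes the value
\[\frac{\psi(v)+\varphi(v)}q\geq\psi(u)+\varphi(u)\geq1\]
at $v$. As $v\notin X$, it follows that $v$ lies in the part of that child. This proves (a). Finally, let $\cU_j$ consist of the sets of size greater than $M$ carried at depth $j$. Then (b) holds, and (c) follows from Lemma~\ref{lem:soft}(a).
\end{proof}

\begin{corollary}
\label{cor:power}
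Let $\alpha>1$. Suppose that every nonempty induced subgraph of an $n$-vertex graph $G$ is $(c,\tau,\kappa\tau^{-\alpha})$-stretchable for all $\tau\in(0,1]$. Then for every $M\geq1$ there is a set $X$ of $O_{c,\alpha}(\kappa(n/M)^\alpha)$ vertices such that $G\setminus X$ has a tree-partition of width $O_c(M)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:recursion} with $s(U)=\kappa(|U|/M)^\alpha$, and note that
\begin{equation}
\label{eq:sum}
\sum_{j\geq0}\sum_{U\in\cU_j}|U|^\alpha\leq\sum_{j\geq0}n(q^jn)^{\alpha-1}=O_{c,\alpha}(n^\alpha).
\end{equation}
This gives the bound on $|X|$.
\end{proof}

It remains to show that intersection graphs of balls are stretchable. To choose $A_1$ and $A_2$ we use the smallest-ball argument of Har-Peled \cite{Har11}; see also Smith and Wormald \cite{SW98}. For the rest of the paper, set $\beta=9^{-d}/2$.

\begin{lemma}
\label{lem:annulus}
Let $\mu$ be a finitely supported probability measure on $\R^d$ in which every point has mass less than $\beta$. After a translation and a dilation, $\mu(B(1))\geq\beta$ and $\mu(\R^d\setminus B(2))\geq1/2$.
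\end{lemma}

\begin{proof}
Among the balls of mass at least $\beta$, there is one of smallest radius, since the support is finite and no single point has that much mass. Normalize so that this ball is $B(1)$. By comparing volumes, a maximal subset of $B(2)$ with pairwise distances greater than $1/2$ has at most $9^d$ points. Thus $B(2)$ is covered by $9^d$ balls of radius $1/2$, each of mass less than $\beta$, and $\mu(B(2))\leq1/2$.
\end{proof}

The next proof shrinks large balls and then compares volumes, as in \cite[Section~2]{FT26}.

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
We show that $G(\cB)$ is $(\beta,\tau,4^dk\tau^{1-d})$-stretchable for every $\tau\in(0,1]$. The same then holds for all subcollections of $\cB$, and the theorem follows from Corollary~\ref{cor:power} with $\alpha=d-1>1$.

Let $\mu$ be a probability measure on $\cB$. If some ball $B$ has $\mu(\{B\})\geq\beta$, take $A_1=A_2=\{B\}$ and let $y$ be the indicator function of $\{B\}$. Otherwise choose distinct points $x_B\in B$, transfer $\mu$ to these points, and normalize as in Lemma~\ref{lem:annulus}. Define
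\[A_1=\{B:\|x_B\|\leq1\},\qquad A_2=\{B:\|x_B\|>2\}.\]
Let $y(B)=\min\{r(B),1\}$ if $B$ meets $B(2)$ and $r(B)>\tau$, and let $y(B)=0$ otherwise.

If $y(B)>0$, then shrinking $B$ towards a point of $B\cap B(2)$ gives a ball of radius $y(B)$ inside $B\cap B(4)$. The shrunken balls are $k$-ply, so $\sum_By(B)^d\leq4^dk$. Every nonzero value of $y$ is at least $\tau$, and hence $\sum_By(B)\leq4^dk\tau^{1-d}$.

Let $P$ be a path from $A_1$ to $A_2$. The union of its balls is connected, so the norms of the points in this union cover $[1,2]$. A ball $B$ covers none of this interval unless it meets $B(2)$, in which case it covers a subinterval of length at most $\min\{2r(B),1\}\leq2(\tau+y(B))$. Therefore $\ell(P)\geq1/2\geq\beta$.
\end{proof}

\section{Product structure for intersection graphs of spheres}
\label{sec:spheres}

The volume argument above fails for spheres, because a sparse collection can have any number of large spheres nested around one point. We cannot afford to make all of them long. Instead we lengthen only the first few spheres of each nest. A path that uses a later sphere must cross the earlier ones, and in a sparse graph this takes many steps. Nested spheres are also the main obstacle in the separator theorems of \cite{DGHM25,FT26}, and \cite{DGHM25} likewise plays nesting against sparsity.

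We state the key lemma under a sparsity hypothesis which is flexible enough to be used again in Section~\ref{sec:further}.

\begin{lemma}
\label{lem:spheres}
For each $d\geq3$ there are $c_d,C_d>0$ such that the following holds. Let $\tau\in(0,1]$ and $D\geq1$. Let $\cS$ be a finite collection of spheres in $\R^d$ such that, for every $k$, any $k$ of them span at most $Dk+D^2\tau^{-d}$ edges of $G(\cS)$. Then $G(\cS)$ is $(c_d,\tau,C_dD\tau^{1-d})$-stretchable.
\end{lemma}

To deduce Theorem~\ref{thm:ktt} we need the following result of Fox and Tidor.

\begin{theorem}[{\cite[Corollary~3.8]{FT26}}]
\label{thm:ft}
A $K_{t,t}$-free intersection graph of $n$ spheres in $\R^d$ has $O_d(tn)$ edges.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ktt}]
Balls were handled in Section~\ref{sec:balls}. For spheres, Theorem~\ref{thm:ft} shows that every subcollection satisfies the hypothesis of Lemma~\ref{lem:spheres} for all $\tau$, with $D=O_d(t)$. Apply Corollary~\ref{cor:power} with $\alpha=d-1$, $\kappa=C_dD$, and $M=t^{1/d}n^{1-1/d}$.
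\end{proof}

Write $\hat S$ for the ball bounded by a sphere $S$, and $r(S)$ for its radius. We will use the following elementary fact.
\begin{equation}
\label{eq:nested}
\text{If }S\cap T=\emptyset,\quad\hat S\cap\hat T\neq\emptyset,\quad\text{and }r(S)\leq r(T),\quad\text{then }\hat S\subset\inter(\hat T).
\end{equation}
For a path $P$ in $G(\cS)$, let $\Gamma(P)$ be the union of its spheres. This set is connected, so if it has a point in $\hat T$ and a point outside $\hat T$, then it meets $T$.

\begin{proof}[Proof of Lemma~\ref{lem:spheres}]
Set $\epsilon=\beta/(8\cdot14^d)$ and $c_d=\epsilon/2$, and note that $1/\epsilon$ is an integer. Let $\mu$ be a probability measure on $\cS$. As in the proof of Theorem~\ref{thm:balls}, we may assume that every sphere has mass less than $\beta$. Choose distinct points $x_S\in S$, view $\mu$ also as a measure on these points, and normalize as in Lemma~\ref{lem:annulus}. Call a sphere $S$ \emph{light} if $\mu(\hat S)<\epsilon$, \emph{heavy} if $\mu(\hat S)>1-\epsilon$, and \emph{splitting} otherwise.

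\medskip\noindent\textbf{Step 1:} We first show how to charge a path for each sphere that it meets in a given set $W\subseteq\cS$. Let $\deg_W(S)$ be the number of neighbors of $S$ in $W$, and define
\[y_W(S)=\frac\tau D\max\{0,\deg_W(S)-2D\}.\]

\begin{claim}
\label{claim:walls}
We have $\sum_Sy_W(S)\leq2\tau|W|+2D\tau^{1-d}$. If $y\geq y_W$ and $\Gamma(P)$ meets at least $p$ spheres of $W$, then $\ell(P)\geq\tau p/(3D)$.
\end{claim}

\begin{proof}
Let $Z=\{S:\deg_W(S)>2D\}$. The sum $\sum_{S\in Z}\deg_W(S)$ counts each edge spanned by $Z\cup W$ at most twice, so it is at most $2D(|Z|+|W|)+2D^2\tau^{-d}$. Subtracting $2D|Z|$ and multiplying by $\tau/D$ gives the first assertion. For the second, the number of spheres of $W$ that meet a given sphere $S$, possibly including $S$ itself, is at most
\[\deg_W(S)+1\leq3D+\frac D\tau y_W(S)\leq\frac{3D}\tau(\tau+y(S)).\]
Now sum over the spheres $S$ of $P$.
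\end{proof}

\medskip\noindent\textbf{Step 2:} Set $N=\ceil{6D\tau^{1-d}}$. In this step we finish the proof when there are at least $4N/\epsilon^2$ splitting spheres. Each of their balls has mass at least $\epsilon$, so some $4N/\epsilon$ of these balls have a common point. Sort the corresponding spheres by radius. Let $W'$ be the smaller half and $W$ the larger half, so that $|W'|=|W|=2N/\epsilon$. Define
\begin{align*}
A_1&=\{S\in\cS:x_S\in\hat T\text{ for at least }N\text{ spheres }T\in W'\},\\
A_2&=\{S\in\cS:x_S\notin\hat T\text{ for at least }N\text{ spheres }T\in W\}.
\end{align*}
The number of $T\in W'$ whose ball contains a $\mu$-random point has mean at least $2N$ and is never more than $2N/\epsilon$. Hence $2N\leq N+\mu(A_1)\cdot2N/\epsilon$, that is, $\mu(A_1)\geq\epsilon/2$. In the same way $\mu(A_2)\geq\epsilon/2$. Take $y=y_W$, whose sum is $O_d(D\tau^{1-d})$ by Claim~\ref{claim:walls}.

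Let $P$ be a path from $S_1\in A_1$ to $S_2\in A_2$. Choose $N$ spheres of $W'$ whose balls contain $x_{S_1}$ and $N$ spheres of $W$ whose balls do not contain $x_{S_2}$. Since $\tau^{-d}\leq\tau^{2-2d}$, the number of edges spanned by these $2N$ spheres is at most
\[2DN+D^2\tau^{-d}\leq\frac{N^2}3+\frac{N^2}{36}<\frac{N^2}2.\]
So some chosen sphere $T'\in W'$ is disjoint from at least $N/2$ chosen spheres $T\in W$. For each such $T$, \eqref{eq:nested} gives $x_{S_1}\in\hat T'\subset\hat T$, while $x_{S_2}\notin\hat T$. Thus $\Gamma(P)$ meets $T$. By Claim~\ref{claim:walls}, $\ell(P)\geq\tau N/(6D)\geq1$, as required.

\medskip\noindent\textbf{Step 3:} From now on assume that there are fewer than $4N/\epsilon^2=O_d(D\tau^{1-d})$ splitting spheres. In this step we group the other spheres into nests and define $y$.

Call $S$ \emph{active} if it is light or heavy, it meets $B(2)$, and $r(S)>\tau$. The \emph{scale} of an active sphere $S$ is $1/2$ if $r(S)\geq1/2$. Otherwise it is the number $\rho=2^i\tau$, with $i\geq0$ an integer, for which $\rho<r(S)\leq2\rho$.

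For each scale $\rho$, fix a maximal subset of $B(3)$ with pairwise distances greater than $\rho$. This net has at most $(7/\rho)^d$ points. If $S$ has scale $\rho$, then shrinking $\hat S$ towards a point of $S\cap B(2)$ gives a ball of radius $\rho$ inside $\hat S\cap B(3)$. Hence $\hat S$ contains a point of the net, and we assign one such point to $S$. Partition the active spheres into \emph{nests} according to their scale, their assigned point, and whether they are light or heavy. There are at most $2(7/\rho)^d$ nests of scale $\rho$.

Let $Q$ be a nest, and write $\rho_Q$ for its scale. Order $Q$ by decreasing radius if its spheres are light, and by increasing radius if they are heavy. Let $W_Q$ consist of the first $\ceil{D\rho_Q/\tau}$ spheres in this order, or of all of $Q$ if there are fewer. Put $W=\bigcup_QW_Q$ and $y=y_W+y'$, where
\[y'(S)=\begin{cases}\rho_Q&\text{if }S\in W_Q,\\1&\text{if }S\text{ is splitting},\\0&\text{otherwise.}\end{cases}\]

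\begin{claim}
\label{claim:cost}
$\sum_Sy(S)=O_d(D\tau^{1-d})$.
\end{claim}

\begin{proof}
Every scale is at least $\tau/2$, so $|W_Q|\leq3D\rho_Q/\tau$. Apart from $1/2$, the scales lie in the geometric progression $\tau,2\tau,4\tau,\ldots$. Since $d\geq3$, summing over the scales gives
\[|W|=O_d\paren{\frac D\tau\sum_\rho\rho^{1-d}}=O_d(D\tau^{-d}),\qquad\sum_Q\rho_Q|W_Q|=O_d\paren{\frac D\tau\sum_\rho\rho^{2-d}}=O_d(D\tau^{1-d}).\]
The claim follows from Claim~\ref{claim:walls} and the bound on the number of splitting spheres.
\end{proof}

\medskip\noindent\textbf{Step 4:} It remains to choose $A_1,A_2$ and to bound the lengths of the paths between them. Define the \emph{small side} of an active sphere $T$ to be $\hat T$ if $T$ is light, and $\R^d\setminus\hat T$ if $T$ is heavy. In both cases it has mass less than $\epsilon$. Say that a point is \emph{buried} if, for some nest $Q$ of scale $1/2$, it lies in the small sides of more than half of the spheres in $W_Q$. By Markov's inequality, each nest buries mass at most $2\epsilon$. So the buried points have mass at most $2\cdot14^d\cdot2\epsilon=\beta/2$. The sets
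\[A_1=\{S:\|x_S\|\leq1\text{ and }x_S\text{ is not buried}\},\qquad A_2=\{S:\|x_S\|>2\}\]
therefore have mass at least $\beta/2\geq c_d$.

Let $P$ be a path from $S_1\in A_1$ to $S_2\in A_2$. We may assume that $P$ has no splitting sphere, since otherwise $\ell(P)\geq1$. Let $\cQ_1$ be the set of nests $Q$ for which $P$ has a sphere in $W_Q$, and let $\cQ_2$ be the set of all other nests in which $P$ has a sphere.

\begin{claim}
\label{claim:cross}
If $Q\in\cQ_2$, then $\Gamma(P)$ meets at least $D\rho_Q/(2\tau)$ spheres of $W_Q$.
\end{claim}

\begin{proof}
The path has a sphere $S\in Q\setminus W_Q$, so $|W_Q|\geq D\rho_Q/\tau$. Let $T\in W_Q$. The balls $\hat S$ and $\hat T$ share a net point, and $T$ precedes $S$ in the order on $Q$. By \eqref{eq:nested}, either $S$ meets $T$ or $S$ has a point in the small side of $T$. It therefore suffices to show that, for at least half of the spheres $T\in W_Q$, the set $\Gamma(P)$ has a point outside the small side of $T$.

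If $\rho_Q=1/2$, this holds because $x_{S_1}$ is not buried. If $\rho_Q<1/2$, then each $\hat T$ has diameter less than $1$, so it misses $B(1)$ or it misses $\R^d\setminus B(2)$. In particular $\mu(\hat T)\leq1-\beta<1-\epsilon$. Thus $T$ is light and its small side is $\hat T$, which cannot contain both $x_{S_1}$ and $x_{S_2}$.
\end{proof}

The definition of $y'$ gives $\sum_{Q\in\cQ_1}\rho_Q\leq\ell(P)$. Since the sets $W_Q$ are disjoint, Claims~\ref{claim:walls} and~\ref{claim:cross} give $\sum_{Q\in\cQ_2}\rho_Q\leq6\ell(P)$.

The norms of the points of $\Gamma(P)$ cover $[1,2]$. A sphere of $P$ that is not active either misses $B(2)$ or has radius at most $\tau$, so it covers length at most $2\tau$ of this interval. The spheres of a nest $Q$ together cover length at most $8\rho_Q$. Indeed, this is trivial if $\rho_Q=1/2$, and otherwise their balls have radius at most $2\rho_Q$ and share a point. We conclude that
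\[1\leq2\tau|V(P)|+8\sum_{Q\in\cQ_1\cup\cQ_2}\rho_Q\leq2\ell(P)+56\ell(P).\]
Hence $\ell(P)\geq1/58\geq c_d$. Together with Claim~\ref{claim:cost}, this proves the lemma.
\end{proof}

\section{Further results}
\label{sec:further}

We first explain why the main theorems are tight. If $G$ is contained in the $w$-blowup of a graph of bounded treewidth, then it has a balanced separator of size $O(w)$. The $d$-dimensional grid on $n$ vertices is a touching graph of balls, and its balanced separators have size $\Omega_d(n^{1-1/d})$. For $t\leq n$, enlarging the balls gives intersection graphs, of balls and of their boundary spheres, with maximum degree $O_d(t)$ whose balanced separators have size $\Omega_d(t^{1/d}n^{1-1/d})$; see the proof of \cite[Proposition~4.1]{FT26}. So the blowup sizes in Theorems~\ref{thm:packing} and~\ref{thm:ktt} cannot be improved, even if apex-forests are replaced by graphs of any fixed treewidth.

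The next construction shows that treewidth $1$ is not enough. It is a higher-dimensional variant of a planar example of Linial, Matou\v{s}ek, Sheffet, and Tardos \cite{LMST08}. Its exponent matches the general upper bound for blowups of stars in \cite[Section~2]{DW25}.

\begin{proposition}
\label{prop:forest}
For all integers $d\geq3$ and $R\geq2$, there is a touching graph of $n=2R^{d+1}+1$ balls in $\R^d$ in which every tree-partition has width at least $R^d/(2d+2)=\Omega_d(n^{1-1/(d+1)})$.
\end{proposition}

\begin{proof}
Place a ball of radius $1/2$ at each point of $\{1,\ldots,R^2\}\times\{1,\ldots,R\}^{d-1}$. The half-space $F=\{x_d\leq1/2\}$ touches the $R^d$ \emph{bottom} balls, those whose centers have $x_d=1$. A ball of radius $\eta$ resting on $F$ touches a bottom ball when the horizontal distance between their centers is $\sqrt{2\eta}$. Since $d\geq3$, for small enough $\eta$ we can place $R$ such \emph{tiny} balls around each bottom ball, each meeting only $F$ and that bottom ball. An inversion about a point outside all of these sets turns them into $n$ balls with the same tangencies. Let $G$ be their touching graph.

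Suppose that $G$ has a tree-partition of width less than $R^d/(2d+2)$, and let $Z$ be the part containing $F$. Divide the grid into $R$ cubes of side $R$. One of these cubes, together with its $R^d$ tiny balls, has fewer than $R^{d-1}/(2d+2)$ vertices in $Z$.

Choose two tiny balls of this cube and a height $h\in\{1,\ldots,R\}$, uniformly and independently. Walk from the first tiny ball up its column to height $h$, then change the first $d-1$ coordinates one at a time to those of the second column, and then go down to the second tiny ball. Each of these $d+1$ straight segments contains a given grid vertex with probability at most $R^{1-d}$. A given tiny ball is used with probability at most $2R^{-d}$. So the walk avoids $Z$ with probability greater than $1/2$.

It follows that some component of $G\setminus Z$ contains more than $R^d/2$ tiny balls. This component lies in a single branch of the tree at $Z$. Its tiny balls are adjacent to $F$, so they all lie in the one part of that branch which is adjacent to $Z$. This contradicts the bound on the width.
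\end{proof}

Fox and Tidor \cite{FT26} proved that intersection graphs of $n$ spheres with $m$ edges have balanced separators of size $O_d(m^{1/d}n^{1-2/d})$, and that this is tight. We obtain the strong form of this bound for $d\geq4$. For $d=3$ our argument loses a logarithmic factor.

\begin{theorem}
\label{thm:edges}
Let $G$ be an intersection graph of $n$ spheres in $\R^d$ with $m\geq1$ edges. Then $G$ is contained in the $w$-blowup of an apex-forest, where $w=O_d(m^{1/d}n^{1-2/d})$ if $d\geq4$, and $w=O(m^{1/3}n^{1/3}\log^{2/3}n)$ if $d=3$.
\end{theorem}

\begin{proof}
Isolated vertices can be given parts of their own, so we may assume that there are none. Then $n\leq2m$. Set $L=1$ if $d\geq4$ and $L=\log_2n$ if $d=3$, and let $M=(L^2mn^{d-2})^{1/d}$.

Let $U$ be a set of more than $M$ vertices, spanning $e(U)$ edges. Lemma~\ref{lem:spheres} applies to $U$ with $\tau=M/|U|$ and $D=\max\{1,(e(U)\tau^d)^{1/2}\}$. We may therefore use Lemma~\ref{lem:recursion} with
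\[s(U)=C_d\paren{(|U|/M)^{d-1}+e(U)^{1/2}(|U|/M)^{d/2-1}}.\]
By the Cauchy--Schwarz inequality,
\[\sum_{U\in\cU_j}e(U)^{1/2}|U|^{d/2-1}\leq m^{1/2}\Bigg(\sum_{U\in\cU_j}|U|^{d-2}\Bigg)^{1/2}\leq m^{1/2}n^{d/2-1}q^{j(d-3)/2}.\]
Only $O_d(\log n)$ of the families $\cU_j$ are nonempty. Summing over $j$ and using \eqref{eq:sum}, we get
\[|X|=O_d\paren{(n/M)^{d-1}+Lm^{1/2}(n/M)^{d/2-1}}.\]
The second term equals $M$, and the first is at most $2M$ because $n^{d-1}\leq2M^d$. Thus $|X|$ and the width of the tree-partition of $G\setminus X$ are both $O_d(M)$.
\end{proof}

A convex body is \emph{$C$-fat} if its circumradius is at most $C$ times its inradius. Our results extend to collections that mix fat convex bodies with boundaries of such bodies, and in particular to collections that mix balls with spheres.

\begin{theorem}
\label{thm:fat}
Let $d\geq3$ and $D\geq1$. Let $\cS$ be a collection of $n$ sets in $\R^d$, each of which is a $C$-fat convex body or the boundary of one. If $G(\cS)$ is $D$-degenerate, then it is contained in an $O_{d,C}(D^{1/d}n^{1-1/d})$-blowup of an apex-forest. Theorem~\ref{thm:edges} also holds for such collections, with no degeneracy assumption and with constants depending on $d$ and $C$.
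\end{theorem}

\begin{proof}
Any $k$ vertices of a $D$-degenerate graph span at most $Dk$ edges. So both assertions follow as before once Lemma~\ref{lem:spheres} is extended to these collections. We may assume that $C$ is an integer. Let $\hat S$ be the convex hull of $S$ and let $r(S)$ be half of its diameter. Then $S$ is connected and $\partial\hat S\subseteq S\subseteq\hat S$.

Beyond these properties, the proof of Lemma~\ref{lem:spheres} uses the shape of the sets in two places. The first is \eqref{eq:nested}, which remains true: if two convex bodies intersect and their boundaries do not, then one lies in the interior of the other and has strictly smaller diameter. The second is the assignment of net points in Step~3. Shrinking $\hat S$ now gives a $C$-fat body of diameter $2\rho$ inside $\hat S\cap B(3)$, and this body contains a ball of radius $\rho/C$. We therefore use nets with spacing $\rho/C$, which have at most $(7C/\rho)^d$ points, and we set $\epsilon=\beta/(8(14C)^d)$. No other change is needed.
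\end{proof}

\begin{remark}
The assumption $d\geq3$ makes the series in \eqref{eq:sum} and in Claim~\ref{claim:cost} converge. For $d=2$, touching graphs are planar and so lie in $O(\sqrt n)$-blowups of graphs of treewidth $2$ by \cite{DDE24}. Our proof does not give Theorem~\ref{thm:ktt} for overlapping disks or for circles in the plane.
\end{remark}

\end{document}
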